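\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathcal P}
\newcommand{\tP}{\tilde{\mathcal P}}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Wass}{\mathscr W_2}
\newcommand{\Wbar}{\overline{\mathscr W}}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
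\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}

\title{A Direct Proof of Convergence\\ for Min-Max Wasserstein Gradient Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conger, Hoffmann, Mazumdar and Ratliff showed that Wasserstein gradient
descent-ascent for a strongly concave-convex game with diffusion and
self-interaction converges exponentially to a unique Nash equilibrium. We give a
short proof with the same rate, under the same hypotheses on the potentials. The
equilibrium is found by minimizing the duality gap, and convergence follows by
testing the equations with a Kantorovich potential. No semigroup, dissipation
estimate, compactness argument or fixed point theorem is used. The proof covers
weak solutions and removes the condition on the initial dissipation. The original
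statement also asserts that the equilibrium densities are $C^2$ and have full
support. We prove this under the condition tacitly used there, and show by two
examples that both assertions can fail without it.
\end{abstract}

\section{Introduction}\label{sec:intro}
When two populations play a zero-sum game and each follows the Wasserstein
gradient of its own payoff, the payoff need not be monotone in time. The usual
energy method for gradient flows then says nothing about the long-time behavior.
Wang and Chizat \cite{WC} asked whether such dynamics converge. In general they do
not \cite{MP}, but Conger, Hoffmann, Mazumdar and Ratliff
\cite[Theorem~3.4]{CHMR} gave a positive answer for strongly concave-convex games.
That theorem is the subject of this paper.

One player chooses a probability measure $\rho$ on $\R^{d_1}$ to maximize, and the
other a probability measure $\mu$ on $\R^{d_2}$ to minimize, the energy
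\begin{equation}\label{eq:F}
F_c(\rho,\mu)=\iint L\d\rho\d\mu-\Ec_1(\rho)+\Ec_2(\mu),
\qquad L(z,x)=f(z,x)-V_1(z)+V_2(x).
\end{equation}
Here $\Ec_1=\alpha\Hc+\Wc_1$ and $\Ec_2=\beta\Hc+\Wc_2$ with $\alpha,\beta\ge0$, and
\[
\Hc(\eta)=\int\eta\log\eta,\qquad
\Wc_i(\eta)=\frac12\iint W_i(y-y')\d\eta(y)\d\eta(y').
\]
The entropy $\Hc$ is $+\infty$ on measures without a density, and is omitted when
its coefficient is zero. For $\gamma=(\rho,\mu)$, gradient descent-ascent is the system
\begin{equation}\label{eq:pde}
\partial_t\rho=\dv(\alpha\nabla\rho+\rho\,b_1[\gamma]),\qquad
\partial_t\mu=\dv(\beta\nabla\mu+\mu\,b_2[\gamma]),
\end{equation}
with forces
\[
b_1[\gamma]=-\int\nabla_zL(\cdot,x)\d\mu(x)+\nabla W_1*\rho,\qquad
b_2[\gamma]=\int\nabla_xL(z,\cdot)\d\rho(z)+\nabla W_2*\mu .
\]

Our proof rests on two inequalities for the Nikaid\^o--Isoda function \cite{NI}
\begin{equation}\label{eq:Phi}
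\Phi(\gamma,\gamma')=F_c(\rho',\mu)-F_c(\rho,\mu')=-\Phi(\gamma',\gamma).
\end{equation}
Let $\Wbar$ be the joint Wasserstein metric and $\lambda_c$ the
concavity-convexity constant of $L$. If $\gamma_*$ minimizes the duality gap
$\sup_{\gamma'}\Phi(\cdot,\gamma')$ and $\gamma_t$ solves \eqref{eq:pde}, then
\[
\Phi(\gamma_t,\gamma_*)\ge\frac{\lambda_c}2\Wbar(\gamma_t,\gamma_*)^2,
\qquad
\frac12\ddt\Wbar(\gamma_t,\gamma_*)^2\le
-\Phi(\gamma_t,\gamma_*)-\frac{\lambda_c}2\Wbar(\gamma_t,\gamma_*)^2 .
\]
Together they give convergence at rate $\lambda_c$.

\subsection{Related Literature}
\paragraph{Contraction arguments.}
The proof in \cite{CHMR} obtains the equilibrium from the flow. It establishes
decay of the dissipation by a Bakry--\'Emery computation, then contraction, then a
moment bound. A fixed point theorem yields a steady state, and two auxiliary
variational problems and their flows identify it as a Nash equilibrium. This
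method is extended to many species in \cite{CHMR2}. The synchronous coupling
suggested in \cite[Remark~3.5]{CHMR} would replace the first two steps, provided
the mean-field SDE can be solved. The case of bounded Hessians without
self-interaction is treated in \cite{CMWW}.

\paragraph{Evolution variational inequalities.}
The closest work to ours is that of Isobe and Shimoyama \cite{IS}. They prove a
saddle point theorem on complete metric spaces, construct descent-ascent flows by
an implicit scheme, and characterize them by evolution variational inequalities.
Their convergence result in Wasserstein space uses generalized geodesics and
assumes a finite, locally Lipschitz coupling energy, which is not a hypothesis of
\cite{CHMR}. Conger, Hoffmann and Savar\'e \cite{CHS} develop a theory for general
bifunctions, based on convexity along barycentric interpolations. On the torus,
Seo, Shin, Monmarch\'e and Choi \cite[Lemma~19]{SSMC} compare a solution with a
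given equilibrium by adding tangent inequalities, as we do.

\paragraph{Minimax theory.}
Moving an optimal strategy slightly and following the best response is a classical
way to prove minimax theorems in linear spaces; see
\cite[Chapter~VI, Section~2]{ET}. We apply this idea to the duality gap, so that
antisymmetry handles both players at once.

\subsection{Contributions}
The pairing of a saddle point with an evolution variational inequality is thus not
new. We show that for \eqref{eq:pde} both can be obtained directly, with none of
the surrounding theory.
\begin{enumerate}
\item A concave-convex function is controlled by its values on the two coordinate
subspaces (Lemma~\ref{lem:growth}). This replaces every growth or Lipschitz
condition on the coupling.
\item Existence, uniqueness and quadratic growth at the equilibrium all come from
one chain of inequalities (Proposition~\ref{prop:nash}). Given
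Lemma~\ref{lem:convex}, existence is also a case of the saddle point theorem in
\cite{IS}, which we do not use.
\item The evolution inequality is read off from the weak formulation
(Proposition~\ref{prop:evi}). We never construct a flow, compare two flows, or
bound a velocity in $L^2$.
\end{enumerate}
Beyond basic analysis, we use only Brenier's theorem and the displacement
convexity of the entropy.

\subsection{Paper Structure}
Section~\ref{sec:prelim} fixes the definitions, Section~\ref{sec:results} states
the theorem, and Section~\ref{sec:proof} proves it. The counterexamples in
Appendix~\ref{sec:examples} play no part in the proof.

\section{Preliminaries}\label{sec:prelim}
We write $\P$ for probability measures, $\P_2$ for those with finite second
moment, and $\tP_2$ for the members of $\P_2$ that are absolutely continuous or
Dirac masses. The space $\X=\P_2(\R^{d_1})\times\P_2(\R^{d_2})$ is complete for the
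metric $\Wbar(\gamma,\gamma')^2=\Wass(\rho,\rho')^2+\Wass(\mu,\mu')^2$. Let
$\jb z=(1+|z|^2)^{1/2}$, and let $G_\eps$ be the centered Gaussian density with
covariance $\eps I$. Let $\chi_n=\chi(\cdot/n)$, where $\chi\in C_c^\infty$ takes
values in $[0,1]$ and equals $1$ near the origin.

If $(Z_0,Z_1)$ is an optimal coupling of $\rho_0$ and $\rho_1$, the laws $\rho_s$ of
$(1-s)Z_0+sZ_1$, $s\in[0,1]$, form a \emph{displacement interpolation}. In $\X$ we
interpolate each component. A functional $J$ is \emph{$\lambda$-convex} if, along
all such curves,
\begin{equation}\label{eq:convex}
J(\gamma_s)\le(1-s)J(\gamma_0)+sJ(\gamma_1)-\tfrac\lambda2s(1-s)\Wbar(\gamma_0,\gamma_1)^2 .
\end{equation}

\paragraph{Standard facts.} We use the following textbook results.
\begin{itemize}
\item[(F1)] (Kantorovich, Brenier; \cite[Theorems~2.9 and~2.12]{V}.) Let
$\eta\in\P_2$ have a density and let $\sigma\in\P$ be supported in $\{|z|\le R\}$. Then
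\[
\tfrac12\Wass(\eta,\sigma)^2=\max_\varphi
\Big\{\int\big(\tfrac12|z|^2-\varphi\big)\d\eta+\int\big(\tfrac12|z|^2-\varphi^*\big)\d\sigma\Big\}
\]
over convex $R$-Lipschitz functions $\varphi$, and the gradient of a maximizer is
the optimal map from $\eta$ to $\sigma$. (For the Lipschitz bound, replace
$\varphi$ by $\sup_{|y|\le R}\{z\cdot y-\varphi^*(y)\}$.)
\item[(F2)] (McCann \cite{M}; \cite[Theorem~10.4.6 and (10.1.7)]{AGS}.) $\Hc$ is
convex along displacement interpolations. If $\eta\in\P_2$ has finite entropy and
Fisher information, as does $G_\eps*\rho$ for any $\rho\in\P_2$, and $T$ is the
optimal map from $\eta$ to $\sigma\in\P_2$, then
\[
\int(T(z)-z)\cdot\nabla\eta(z)\d z\le\Hc(\sigma)-\Hc(\eta).
\]
\item[(F3)] For $c>0$, the functional $\Hc(\eta)+c\int|z|^2\d\eta$ differs by a
constant from the relative entropy with respect to a Gaussian. It is therefore
bounded below, and $\Hc$ is lower semicontinuous on $(\P_2,\Wass)$.
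\item[(F4)] If an integral of convex $C^1$ functions converges absolutely on an
open set, then it is $C^1$ there, and its gradient is the absolutely convergent
integral of the gradients. This holds because difference quotients of convex
functions are monotone.
\end{itemize}

\paragraph{Nash equilibria.}
The pairs of finite energy form the nonempty set $\D=\D_1\times\D_2$, where
\begin{align*}
\D_1&=\{\rho\in\P_2:\Ec_1(\rho)<\infty,\ L(\cdot,0)\in L^1(\rho)\},\\
\D_2&=\{\mu\in\P_2:\Ec_2(\mu)<\infty,\ L(0,\cdot)\in L^1(\mu)\}.
\end{align*}
The proof of Lemma~\ref{lem:convex} shows that $F_c$ is finite on $\D$, equals
$-\infty$ on $(\P_2\setminus\D_1)\times\D_2$, and equals $+\infty$ on
$\D_1\times(\P_2\setminus\D_2)$. A strategy outside $\P_2$ receives the same
infinite value, as one sees by grouping entropy and confinement as in (F3).

\begin{definition}[Nash equilibrium]
A pair $(\rho_*,\mu_*)\in\P\times\P$ is a Nash equilibrium if
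$F_c(\rho,\mu_*)\le F_c(\rho_*,\mu_*)\le F_c(\rho_*,\mu)$ for all $(\rho,\mu)\in\P\times\P$.
\end{definition}

\paragraph{Steady states and solutions.}
The force $b_1[\gamma]$ is defined wherever
\[
B_1[\gamma](z)=\int|\nabla_zL(z,x)|\d\mu(x)+\int|\nabla W_1(z-z')|\d\rho(z')
\]
is finite. Define $B_2[\gamma]$ likewise, and put
$N(\gamma)=\int\jb zB_1[\gamma]\d\rho+\int\jb xB_2[\gamma]\d\mu$.

\begin{definition}[Steady state]\label{def:steady}
A pair $\gamma\in\X$ is a steady state, or critical point of $F_c$, if
\[
\alpha\nabla\rho+\rho\,b_1[\gamma]=0,\qquad\beta\nabla\mu+\mu\,b_2[\gamma]=0
\]
as distributions. This includes the requirements that $b_1[\gamma]$ be defined
$\rho$-a.e.\ and lie in $L^1_{loc}(\rho)$, that $\rho$ have a density if
$\alpha>0$, and likewise for $\mu$.
\end{definition}
These equations say that $\rho\nabla\delta_\rho F_c$ and $\mu\nabla\delta_\mu F_c$
vanish. Definition~2.6 of \cite{CHMR} asks in addition for some local regularity,
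so we prove uniqueness in a larger class.

\begin{definition}[Solution]\label{def:sol}
A solution is a narrowly continuous curve $(\gamma_t)_{t\ge0}$ in $\P\times\P$ with
$\gamma_0\in\X$, such that $t\mapsto N(\gamma_t)$ is locally bounded on $(0,\infty)$
and integrable near $0$, and \eqref{eq:pde} holds in the sense of distributions.
\end{definition}
For the first species, this means that for $\phi\in C_c^\infty$,
\begin{equation}\label{eq:weak}
\int\phi\d(\rho_{t_1}-\rho_{t_0})=\int_{t_0}^{t_1}\!\!\int
\big(\alpha\Delta\phi-b_1[\gamma_t]\cdot\nabla\phi\big)\d\rho_t\d t .
\end{equation}
If $\phi$ is smooth with bounded Hessian, then $\chi_n\phi$ has bounded Hessian and
gradient $O(\jb z)$, uniformly in $n$. Fatou's lemma with $\phi=|z|^2$ gives
$\gamma_t\in\X$. Dominated convergence then extends \eqref{eq:weak} to all such
$\phi$. In particular the second moments are continuous in time, so
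$t\mapsto\gamma_t$ is continuous in $\X$.

\section{Main Result}\label{sec:results}
\begin{remark}[Cauchy problem]
In \cite[Remark~3.1]{CHMR}, solutions are taken to exist and to be as smooth and
rapidly decaying as the computations require. Definition~\ref{def:sol} records the
only decay we need. We do not study existence of solutions either, and our proof
of part (a) below does not depend on it.
\end{remark}

\subsection{Assumptions}
The hypotheses on the potentials are those of \cite[Theorem~3.4]{CHMR}.
\begin{assumption}\label{as:f}
$f\in C^2$, with $-\nabla_z^2f\succeq\lambda_{f,1}I$ and
$\nabla_x^2f\succeq\lambda_{f,2}I$ for some $\lambda_{f,i}\in\R$.
\end{assumption}
\begin{assumption}\label{as:V}
$V_i\in C^2$ is nonnegative, with $\nabla^2V_i\succeq\lambda_{V,i}I$ for some $\lambda_{V,i}\in\R$.
\end{assumption}
\begin{assumption}\label{as:W}
$W_i\in C^2$ is nonnegative, even and convex.
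\end{assumption}

\subsection{The Competitive Setting}
\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:f}--\ref{as:W} hold with
$\lambda_c:=\min_{i=1,2}(\lambda_{f,i}+\lambda_{V,i})>0$.
\begin{enumerate}
\item[(a)] $F_c$ has exactly one Nash equilibrium $\gamma_*=(\rho_*,\mu_*)$. It lies
in $\tP_2\times\tP_2$ and is the unique steady state. Put
\[
\Psi_1=V_1-\int f(\cdot,x)\d\mu_*(x)+W_1*\rho_*,\qquad
\Psi_2=V_2+\int f(z,\cdot)\d\rho_*(z)+W_2*\mu_*,
\]
where $f(\cdot,x)$ and $f(z,\cdot)$ are normalized by subtracting their values at $0$.
\begin{enumerate}
\item[(i)] If $\alpha>0$, then $\rho_*=c_1e^{-\Psi_1/\alpha}\in L^1_+$ for some
$c_1>0$. If $W_1*\rho_*$ is finite everywhere, then $\rho_*$ is positive and $C^1$
on $\R^{d_1}$, and it is $C^2$ exactly when $\Psi_1$ is.
\item[(ii)] If $\beta>0$, the same holds for $\mu_*=c_2e^{-\Psi_2/\beta}$.
\end{enumerate}
\item[(b)] Every solution has uniformly bounded second moments and satisfies
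\[
\Wbar(\gamma_t,\gamma_*)\le e^{-\lambda_ct}\,\Wbar(\gamma_0,\gamma_*)\qquad\text{for all }t\ge0 .
\]
If each species without diffusion starts from a Dirac mass, then
$\gamma_t\in\tP_2\times\tP_2$ for all $t>0$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with the original statement]\label{rem:compare}
Part (b) does not need finite initial dissipation, and the convergence does not
need Dirac initial data. On the other hand, \cite{CHMR} asserts full support and
$C^2$ regularity with no proviso, treating the integrals in $\Psi_i$ as finite and
$C^2$. This is correct if, for example, the Hessians of $f$ and $W_i$ grow at most
exponentially. Indeed $\rho_*$ and $\mu_*$ are Dirac masses or have Gaussian tails,
so one may differentiate twice under the integral. Under
Assumptions~\ref{as:f}--\ref{as:W} alone, \emph{both assertions are false}
(Appendix~\ref{sec:examples}), so the provisos in (i) and (ii) cannot be dropped.
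When the two convolutions are finite, (F4) and (i)--(ii) also give the local
regularity required in \cite[Definition~2.6]{CHMR}.
\end{remark}

\section{Competitive Setting (Proof of Theorem~\ref{thm:main})}\label{sec:proof}
Write $\lambda=\lambda_c$, so that $L$ is $\lambda$-concave in $z$ and
$\lambda$-convex in $x$. Exchanging the players and replacing $L$ by $-L$ preserves
this structure. We therefore prove statements about one species only for $\rho$.

\subsection{The Nash Equilibrium}
\begin{lemma}[Growth of the coupling]\label{lem:growth}
There is a constant $C$ such that, for all $z$ and $x$,
\[
-(1+|x|)\big(C+|L(z,0)|\big)\le L(z,x)\le(1+|z|)\big(C+|L(0,x)|\big).
\]
\end{lemma}
\begin{proof}
For unit vectors $e$, strong convexity gives
$L(e,x)\ge L(e,0)-|\nabla_xL(e,0)|^2/(2\lambda)\ge-C$. For $z\ne0$, the origin lies
between $z$ and $e=-z/|z|$, so concavity gives
\[
(1+|z|)L(0,x)\ge L(z,x)+|z|L(e,x)\ge L(z,x)-C|z| .
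\]
This proves the upper bound, and the lower bound is symmetric.
\end{proof}

\begin{lemma}[Convexity]\label{lem:convex}
For $\gamma'\in\D$, the functional $\Phi(\cdot,\gamma')$ on $\X$ is bounded below,
lower semicontinuous, $\lambda$-convex, and finite exactly on $\D$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:growth}, the $\lambda$-convex function
$u=-\int L(\cdot,x)\d\mu'(x)$ is finite. Hence it is continuous and
$u\ge\frac\lambda4|z|^2-C$. The same lemma gives $L^+\in L^1(\rho\otimes\mu')$ for
$\rho\in\P_2$, so
\[
-F_c(\rho,\mu')=\int u\d\rho+\alpha\Hc(\rho)+\Wc_1(\rho)-\Ec_2(\mu').
\]
This functional of $\rho$ is bounded below and lower semicontinuous by (F3). It is
$\lambda$-convex by (F2) and the convexity of $u$ and $W_1$, and it is finite on
$\D_1$ by Lemma~\ref{lem:growth}. Conversely, suppose it is finite at $\rho$. The
convex function $x\mapsto\int L(z,x)\d\rho(z)\in[-\infty,\infty)$ is then finite
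somewhere, hence everywhere, so $\rho\in\D_1$. The term $F_c(\rho',\mu)$ is symmetric.
\end{proof}

The next lemma is standard; compare \cite[Section~2.4]{AGS}.
\begin{lemma}\label{lem:min}
If $J\not\equiv+\infty$ is bounded below, lower semicontinuous and $\lambda$-convex
on $\X$, then it has a minimizer $\bar\gamma$, and
$J\ge J(\bar\gamma)+\frac\lambda2\Wbar(\cdot,\bar\gamma)^2$.
\end{lemma}
\begin{proof}
By \eqref{eq:convex} with $s=\frac12$, a minimizing sequence is Cauchy, and its
limit is a minimizer. Now take $\gamma_0=\bar\gamma$ in \eqref{eq:convex}, use
$J(\gamma_s)\ge J(\bar\gamma)$, divide by $s$ and let $s\to0$.
\end{proof}

\begin{proposition}[Existence and uniqueness]\label{prop:nash}
There is exactly one Nash equilibrium $\gamma_*$. It lies in $\D$, and
\begin{equation}\label{eq:growth}
\Phi(\gamma,\gamma_*)\ge\tfrac\lambda2\Wbar(\gamma,\gamma_*)^2\qquad\text{for all }\gamma\in\X .
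\end{equation}
\end{proposition}
\begin{proof}
Let $g(\gamma)=\sup_{\gamma'\in\D}\Phi(\gamma,\gamma')\ge0$ be the duality gap. A
pair $\gamma$ is a Nash equilibrium exactly when $F_c(\rho',\mu)\le F_c(\rho,\mu')$
for all $\gamma'\in\D$, that is, when $\gamma\in\D$ and $g(\gamma)=0$.

For $\gamma\in\D$, let $r(\gamma)\in\D$ be the minimizer of $\Phi(\cdot,\gamma)$,
the pair of best responses. By Lemma~\ref{lem:min} and antisymmetry,
$g(\gamma)=\Phi(\gamma,r(\gamma))<\infty$ and
\begin{equation}\label{eq:br}
\Phi(\gamma,\gamma')\le g(\gamma)-\tfrac\lambda2\Wbar(\gamma',r(\gamma))^2
\qquad\text{for all }\gamma'\in\D .
\end{equation}
As a supremum, $g$ inherits lower semicontinuity and $\lambda$-convexity, so it
too has a minimizer $\gamma_*\in\D$. Let $\gamma_s$ interpolate from $\gamma_*$ to
$r_0=r(\gamma_*)$, and put $r_s=r(\gamma_s)$. By convexity and \eqref{eq:br},
\[
g(\gamma_*)\le g(\gamma_s)=\Phi(\gamma_s,r_s)
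\le(1-s)\Big(g(\gamma_*)-\tfrac\lambda2\Wbar(r_s,r_0)^2\Big)+s\,\Phi(r_0,r_s).
\]
Rearranging,
\[
g(\gamma_*)+\frac{\lambda(1-s)}{2s}\Wbar(r_s,r_0)^2\le-\Phi(r_s,r_0).
\]
Since $\Phi(\cdot,r_0)$ is bounded below, $r_s\to r_0$ as $s\to0$. Since it is lower
semicontinuous, $g(\gamma_*)\le-\Phi(r_0,r_0)=0$. Thus $\gamma_*$ is a Nash equilibrium.

Take $\gamma=\gamma_*$ in \eqref{eq:br}. The choice $\gamma'=\gamma_*$ shows that
$r_0=\gamma_*$, and \eqref{eq:br} becomes \eqref{eq:growth}. Any Nash equilibrium
$\gamma$ has $\Phi(\gamma,\gamma_*)\le0$, and so equals $\gamma_*$.
\end{proof}

\subsection{The Evolution Inequality}
We differentiate the distance by freezing the Kantorovich potential, as in the
usual computation of its first variation \cite[Section~7.2]{S}. Smoothing by a
Gaussian lets us treat $\alpha>0$ and $\alpha=0$ together.

\begin{proposition}\label{prop:evi}
For every solution, every $\gamma'\in\D$ and all $0\le t_0\le t_1$,
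\begin{equation}\label{eq:evi}
\tfrac12\Wbar(\gamma_{t_1},\gamma')^2+\int_{t_0}^{t_1}
\Big(\Phi(\gamma_t,\gamma')+\tfrac\lambda2\Wbar(\gamma_t,\gamma')^2\Big)\d t
\le\tfrac12\Wbar(\gamma_{t_0},\gamma')^2 .
\end{equation}
\end{proposition}
\begin{proof}
Suppose first that $\rho'$ and $\mu'$ are supported in balls of radius $R$ about the origin.

(i) \emph{The derivative.} Put $\rho_t^\eps=G_\eps*\rho_t$ and
$j_t=\alpha\nabla\rho_t^\eps+G_\eps*(b_1[\gamma_t]\rho_t)$. By
Definition~\ref{def:sol}, $t\mapsto j_t$ is locally integrable with values in
$L^1(\jb z\d z)$. For $\psi=\frac12|z|^2-\varphi$ with $\varphi$ as in (F1), testing
\eqref{eq:weak} with $G_\eps*\psi$ gives
\[
\int\psi\d(\rho_{t_1}^\eps-\rho_{t_0}^\eps)
=\int_{t_0}^{t_1}\!\!\int(\nabla\varphi-z)\cdot j_t\d z\d t .
\]
Since $|\nabla\varphi|\le R$, these functions of time are absolutely continuous
uniformly in $\varphi$. By (F1), $w(t)=\frac12\Wass(\rho_t^\eps,\rho')^2$ is locally
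absolutely continuous. Almost every $t$ is both a Lebesgue point of $j$ and a point
of differentiability of $w$. Fix such a $t$ and freeze $\varphi$ at a maximizer for
that time. The expression in (F1) then touches $w$ from below, so
\[
w'(t)=\int(\nabla\varphi-z)\cdot j_t\d z .
\]
Let $Z\sim\rho_t$ and $Y\sim G_\eps$ be independent, so that
$Z'=\nabla\varphi(Z+Y)$ has law $\rho'$. By (F2) and $\E Y=0$,
\begin{equation}\label{eq:w}
w'(t)\le\alpha\Hc(\rho')-\alpha\Hc(\rho_t^\eps)+\E\big[(Z'-Z)\cdot b_1[\gamma_t](Z)\big].
\end{equation}
Construct $(X,X')$ in the same way for the second species, independently of $(Z,Z')$.

(ii) \emph{The forces.} Each force term is integrable, because
$N(\gamma_t)<\infty$ and $Z',X'$ are bounded. Let $(\tilde Z,\tilde Z')$ be an
independent copy of $(Z,Z')$. As $\nabla W_1$ is odd and $W_1$ is convex,
\begin{align*}
\E\big[(Z'-Z)\cdot\nabla W_1(Z-\tilde Z)\big]
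&=\tfrac12\E\big[\big((Z'-\tilde Z')-(Z-\tilde Z)\big)\cdot\nabla W_1(Z-\tilde Z)\big]\\
&\le\Wc_1(\rho')-\Wc_1(\rho_t).
\end{align*}
In the sum of the two tangent inequalities for $L$, the value $L(Z,X)$ cancels:
\begin{multline*}
-(Z'-Z)\cdot\nabla_zL(Z,X)+(X'-X)\cdot\nabla_xL(Z,X)\\
\le L(Z,X')-L(Z',X)-\tfrac\lambda2\big(|Z'-Z|^2+|X'-X|^2\big).
\end{multline*}
The last bracket has expectation at least $\Wbar(\gamma_t,\gamma')^2$, and
\begin{equation}\label{eq:Phiexp}
\Phi(\gamma_t,\gamma')=\E\big[L(Z',X)-L(Z,X')\big]
+\Ec_1(\rho_t)+\Ec_2(\mu_t)-\Ec_1(\rho')-\Ec_2(\mu').
\end{equation}
Add \eqref{eq:w} for the two species and integrate in time. The result is
\eqref{eq:evi}, except that the entropies of $\rho_t,\mu_t$ and the two endpoint
distances are evaluated at the smoothed measures.

(iii) \emph{The limits.} Let $\eps\to0$. The smoothed measures converge in $\Wass$,
with second moments bounded on $[t_0,t_1]$. Thus (F3) and Fatou's lemma give
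\eqref{eq:evi}.

For general $\gamma'\in\D$, apply this to $\rho',\mu'$ conditioned on balls of
radius $R\to\infty$. The distances and the energies $\Ec_1(\rho'),\Ec_2(\mu')$
converge. Fatou's lemma applies to the first term of \eqref{eq:Phiexp}, because
Lemma~\ref{lem:growth} bounds $L(z',x)-L(z,x')$ below by a function integrable
against $\mathrm d\rho_t\d\mu_t\d\rho'\d\mu'\d t$.
\end{proof}

\subsection{Steady States}
\begin{proposition}\label{prop:EL}
The Nash equilibrium $\gamma_*$ is a steady state and satisfies (i) and (ii) of
Theorem~\ref{thm:main}(a).
\end{proposition}
\begin{proof}
The measure $\rho_*$ minimizes $\alpha\Hc(\rho)+\int u\d\rho+\Wc_1(\rho)$, where
$u=-\int L(\cdot,x)\d\mu_*(x)$ is $C^1$ by (F4). Fix a vector field
$\xi\in C_c^\infty$ and push $\rho_*$ forward by $S_s=(1-s)\id+s\xi$, a
diffeomorphism for small $s>0$. The entropy changes by
$-\int\log\det\nabla S_s\d\rho_*$. The other two integrands are convex in $s$ and
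integrable at $s=0$ and $s=1$, so monotone convergence gives their derivatives at
$s=0$. By minimality,
\begin{multline*}
0\le\alpha\int(d_1-\dv\xi)\d\rho_*+\int\nabla u\cdot(\xi-z)\d\rho_*\\
+\frac12\iint\nabla W_1(z-z')\cdot\big(\xi(z)-\xi(z')-(z-z')\big)\d\rho_*\d\rho_* .
\end{multline*}
The last two integrals lie a priori in $[-\infty,\infty)$, so both are finite.
Convexity gives $|\nabla W_1(y)|\le y\cdot\nabla W_1(y)+\max_{|e|\le1}W_1(e)$, so
the case $\xi=0$ shows that $\nabla W_1(z-z')$ is integrable. We may now
symmetrize, and obtain
\[
\int\big(b_1[\gamma_*]\cdot\xi-\alpha\dv\xi\big)\d\rho_*\ge-C
\]
with $C$ independent of $\xi$. A linear functional that is bounded below is zero.
Hence $\gamma_*$ is a steady state.

Let $\alpha>0$. The convex function $\Psi_1$ equals $u+W_1*\rho_*$ up to a constant,
and is finite $\rho_*$-a.e. Since $\rho_*$ has a density, it is concentrated on the
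interior of the convex set $\{\Psi_1<\infty\}$. There $\Psi_1$ is $C^1$ with
gradient $b_1[\gamma_*]$ by (F4), so $\nabla(e^{\Psi_1/\alpha}\rho_*)=0$. Thus
$\rho_*=c_1e^{-\Psi_1/\alpha}$ almost everywhere, and (i) follows.
\end{proof}

\begin{lemma}\label{lem:steady}
Every steady state $\gamma$ has $N(\gamma)<\infty$, and is therefore a constant
solution. If $\alpha=0$, then $\rho$ is a Dirac mass.
\end{lemma}
\begin{proof}
If $\alpha=0$, the strictly monotone field $b_1$ vanishes $\rho$-a.e. So $\rho$ is a
Dirac mass at a point where $B_1$ is finite.

If $\alpha>0$, then $\{B_1<\infty\}$ has positive Lebesgue measure. It therefore
contains points $a_0,\dots,a_{d_1}$ whose convex hull contains a ball, say of center
$a$ and radius $\delta$. Every monotone field $k$ satisfies
\[
\delta|k(z)|\le\max_jk(z)\cdot(a_j-a)\le k(z)\cdot(z-a)+\sum_j|k(a_j)|\,|z-a_j| .
\]
Apply this to $-\nabla_zL(\cdot,x)$ and $\nabla W_1(\cdot-z')$ and integrate in $x$
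and $z'$. This gives $\delta B_1\le b_1\cdot(z-a)+C\jb z$ wherever $B_1$ is finite.
Testing the steady state equation with $\chi_n\jb z(z-a)$, we find
\[
\delta\int\chi_n\jb zB_1\d\rho\le\alpha\int\dv\big(\chi_n\jb z(z-a)\big)\d\rho
+C\int\jb z^2\d\rho\le C'\int\jb z^2\d\rho
\]
uniformly in $n$. Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma_*$ be the Nash equilibrium of Proposition~\ref{prop:nash}, let
$\gamma_t$ be a solution, and put $y(t)=\Wbar(\gamma_t,\gamma_*)^2$. By
\eqref{eq:growth} and \eqref{eq:evi},
\[
y(t_1)+2\lambda\int_{t_0}^{t_1}y\d t\le y(t_0).
\]
So $y$ is nonincreasing and $(1+2\lambda h)\,y(t+h)\le y(t)$. Iterating and letting
$h\to0$ gives $y(t)\le e^{-2\lambda t}y(0)$. The second moments are then bounded by
the triangle inequality.

By Lemma~\ref{lem:steady} this decay applies to every steady state, which must
therefore equal $\gamma_*$. The rest of (a) is contained in
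Proposition~\ref{prop:EL} and Lemma~\ref{lem:steady}.

It remains to see that $\rho_t\in\tP_2$. If $\alpha=0$, then by \eqref{eq:weak} the
variance of $\rho_t$ has derivative
$-\iint(z-z')\cdot(b_1(z)-b_1(z'))\d\rho_t\d\rho_t\le0$, so a Dirac mass remains
one. If $\alpha>0$ and $t>0$, Duhamel's formula reads
\[
\rho_t=G_{\alpha t}*\rho_{t/2}+\int_{t/2}^t
\dv\big(G_{2\alpha(t-\tau)}*(b_1[\gamma_\tau]\rho_\tau)\big)\d\tau .
\]
The integrand has $L^1$ norm at most $C(t-\tau)^{-1/2}N(\gamma_\tau)$, so $\rho_t\in L^1$.
\end{proof}

\appendix
\section{Counterexamples (Remark~\ref{rem:compare})}\label{sec:examples}
Both examples satisfy Assumptions~\ref{as:f}--\ref{as:W} with $\lambda_c>0$ and have
$\alpha=\beta=1$.

\subsection{The Equilibrium Need Not Be Twice Differentiable}
Let $d_1=d_2=1$, $W_i=0$, $V_1=z^2$, $V_2=x^2$ and
\[
f(z,x)=-\tfrac14\sqrt{z^2+q(x)^2},\qquad q(x)=e^{-x^2}.
\]
Then $\partial_z^2f\le0$ and $\partial_x^2f\ge-\frac14(|q''|+q'^2/q)\ge-1$, so we may
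take $\lambda_c=1$. Since $\Psi_2-x^2$ is bounded, $\mu_*\ge ce^{-x^2}$. As $z\to0$,
monotone convergence gives
\[
\frac{\Psi_1'(z)-\Psi_1'(0)}z=2+\frac14\int\frac{\mathrm d\mu_*(x)}{\sqrt{z^2+q(x)^2}}
\longrightarrow2+\frac14\int e^{x^2}\d\mu_*(x)=\infty .
\]
Hence $\rho_*$ is not twice differentiable at $0$.

\subsection{The Equilibrium Need Not Have Full Support}
Let $d_1=2$, $f=0$, $W_2=0$, $V_2=|x|^2$ and $V_1=V=|z|^2+\max(-z_2,0)^4$. We
construct $W_1$ such that $\rho_*$ vanishes on the open set $O=\{z_1+|z_2|<-1\}$.

Let $W:\R^2\to[0,\infty]$ be even, convex, lower semicontinuous and finite near $0$.
As in Lemma~\ref{lem:min}, the functional
$J_W(\rho)=\Hc(\rho)+\int V\d\rho+\frac12\int W*\rho\d\rho$ has a minimizer
$\rho[W]$, and
\begin{equation}\label{eq:stab}
J_W\ge\min J_W+\Wass(\cdot,\rho[W])^2 .
\end{equation}
If $W^k\uparrow W$, then $\rho[W^k]\to\rho[W]$. Indeed, the minima increase and are
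bounded, so \eqref{eq:stab} makes the minimizers a Cauchy sequence. Its limit
minimizes $J_W$ by lower semicontinuity and monotone convergence.

Put $\ell_\theta(z)=z_1+\theta z_2$, and let the \emph{wall} $I_{\theta,n}$ be $0$
on $\{|\ell_\theta|\le n\}$ and $+\infty$ elsewhere. Add one wall, or two
nonparallel walls, to a Lipschitz $C^2$ kernel $W$. The minimizer $\rho$ is then
carried by a strip or parallelogram $P$ of exactly the permitted widths, and it
minimizes $J_W$ among measures on $P$. By linear variations it also minimizes
$\Hc(\sigma)+\int(V+W*\rho)\d\sigma$ among measures $\sigma$ on $P$. Hence
$\rho=ce^{-V-W*\rho}$ on all of $P$.

Call $(W,\theta,n)$ \emph{good} if $W$ is such a kernel, $0\le\theta<1$, and
$\rho_0=\rho[W+I_{\theta,n}]$ has support $\{a\le\ell_\theta\le a+n\}$ with $a>-1$.
By symmetry, $(0,0,1)$ is good with $a=-\frac12$. From one good triple we produce
the next in two steps.

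\emph{Step 1: add a wider, tilted wall.} For $h>0$, the measure
$\rho_h=\rho[W+I_{\theta,n}+I_{\theta+h,n+1}]$ has support
\[
P_h=\{a_h\le\ell_\theta\le a_h+n,\quad a_h'\le\ell_{\theta+h}\le a_h'+n+1\}.
\]
The measure $\rho_0$ conditioned on $\{|z_2|\le1/(2h)\}$ respects both walls, so
\eqref{eq:stab} gives $\rho_h\to\rho_0$ as $h\to0$. Comparing supports,
$a_h\to a$ and $\liminf a_h'\ge a-1$.

Minimality under translations gives $\int\nabla V\d\rho_h=0$, and oddness gives
$\int\nabla W*\rho_h\d\rho_h=0$. Thus $\int_{P_h}\nabla\rho_h=0$. By the divergence
theorem, $\rho_h$ has equal integrals over opposite sides of $P_h$.

Suppose that $a_h'\le-1$ along a sequence $h\to0$, and note that
$hz_2=\ell_{\theta+h}-\ell_\theta$. On the side $\ell_{\theta+h}=a_h'$ we have
$hz_2\le-1-a_h\to-1-a<0$, so $V\ge|z|^2+ch^{-4}$. On the opposite side, the maximum
of $hz_2$ is $a_h'+n+1-a_h\in[n-o(1),n+1]$. That side therefore contains a unit
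segment on which $z_2\ge0$ and $V=|z|^2\le Ch^{-2}$. Since $W*\rho_h$ is Lipschitz
uniformly in $h$, the ratio of the two integrals tends to $0$, a contradiction. We
may thus fix $h$ with $a_h'>-1$ and $\theta+h<1$.

\emph{Step 2: soften the old wall.} Let $\omega:\R\to[0,\infty)$ be convex,
Lipschitz and $C^2$, and vanish exactly on $(-\infty,0]$. Then
$W^k=W+k\,\omega(|\ell_\theta|-n)$ increases to $W+I_{\theta,n}$. Consequently
$\rho[W^k+I_{\theta+h,n+1}]\to\rho_h$, and the lower edges of the supporting strips
tend to $a_h'$. Also $\rho[W^k]\to\rho_0$, whose support misses $\overline O$. So
for large $k$ the triple $(W^k,\theta+h,n+1)$ is good and $\rho[W^k](O)\le1/n$.

Repeat this for $n=1,2,\dots$. The term added at stage $n$ vanishes on
$\{|z|\le n/2\}$, so the kernels increase to a finite, even, convex $C^2$ function
$W_1$. Their minimizers converge to $\rho_*=\rho[W_1]$. Since $O$ is open,
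$\rho_*(O)=0$.

\end{document}
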